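\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\Fq}{\mathbb F_q}
\newcommand{\C}{\mathbb C}
\newcommand{\kk}{\Bbbk}
\newcommand{\cH}{\mathcal H}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\one}{\mathbf 1}

\title{\bf The Goldman-Rota identity for flags and\\ standard bases of unipotent Specht modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend Srinivasan's linear form of the Goldman-Rota recurrence, and his
orthogonal eigenbasis of the Grassmann scheme, from subspaces to flags of any
length. The result is an orthonormal basis, in closed form, of every
permutation module of $GL(n,q)$ on flags. It block diagonalizes the commutant,
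the up operators act on it by a product formula, and it contains a basis of
each complex unipotent Specht module. We then disprove the standard basis
conjecture of Dipper and James in its form with leading terms. For every $q$
and every total order refining dominance, the leading terms of $S^{(6,6,6)}$
are distributed differently in characteristic $0$ and in a characteristic
dividing $q+1$.
\end{abstract}

\section{Introduction}

This paper extends two theorems on subspaces of a finite vector space to flags,
and shows that a conjectured refinement of the extension is false.

Let $q$ be a power of the prime $p$, let $E=\Fq^n$, and write
$[k]=1+q+\cdots+q^{k-1}$. The number $G_q(n)$ of subspaces of $E$ satisfies the
Goldman-Rota identity \cite{gr}
$$G_q(n)=2G_q(n-1)+(q^{n-1}-1)G_q(n-2).$$
Srinivasan \cite{sr} realized this identity as an orthogonal decomposition
compatible with the up operator. From it he built an orthogonal symmetric
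Jordan basis. In a chain starting at rank $k$, the step from rank $u$ to rank
$u+1$ has singular value
\begin{equation}\label{old}
\sqrt{q^k[u+1-k][n-k-u]}.
\end{equation}
The vectors of one rank form an eigenbasis of the Grassmann scheme.

A {\em flag} with $m$ steps is a chain of subspaces
$X=(E=X_1\supseteq\cdots\supseteq X_{m+1}=0)$. Its {\em type} $\mu$ is given by
$\mu_r=\dim X_r/X_{r+1}$. Let $V(n,m)$ be the complex vector space with these
flags as an orthonormal basis, and let $M^\mu$ be the span of the flags of type
$\mu$. For $1\le r<m$, the {\em up operator} $U_r$ sends $X$ to the sum of the
flags obtained by replacing $X_{r+1}$ with a subspace of $X_r$ that covers it.
Its adjoint is denoted $D_r$. The subspace lattice is the case $m=2$. Vinroot
\cite{v} showed that $G_q(n,m)=\dim V(n,m)$ satisfies
\begin{equation}\label{vin}
G_q(n,m)=\sum_{k=1}^{\min(m,n)}\binom mk(q^{n-1}-1)\cdots(q^{n-k+1}-1)\,G_q(n-k,m).
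\end{equation}

Our first result is the linear form of (\ref{vin}). Let
$\Delta\subseteq\{1,\ldots,n-1\}$. A word $w\in\{1,\ldots,m\}^n$ is
{\em $\Delta$-admissible} if $w_k<w_{k+1}$ for all $k\in\Delta$. The
{\em content} of a word or tableau lists the multiplicities of its letters. We
write $w^i$ for the word obtained from $w$ by adding $1$ to $w_i$.

\begin{thm}\label{t1}
There is an explicit orthogonal decomposition
$V(n,m)=\bigoplus_{\chi\in I(n)}W(\chi)$ into subspaces invariant under every
$GL(E)$-linear operator. Each $\chi$ determines a set
$\Delta(\chi)\subseteq\{1,\ldots,n-1\}$, and a given set $\Delta$ occurs
$\prod_{k\in\Delta}(q^k-1)$ times. The space $W(\chi)$ has an explicit
orthonormal basis $\Phi_\chi(w)$ indexed by the $\Delta(\chi)$-admissible
words, where $\Phi_\chi(w)\in M^\mu$ if $w$ has content $\mu$. Putting
$\Phi_\chi(w)=0$ for all other words, we have, for admissible $w$,
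\begin{equation}\label{up}
U_r\Phi_\chi(w)=\sum_{i:\,w_i=r}
q^{\frac12\#\{j<i\,:\,w_j=r\}+\frac12\#\{j>i\,:\,w_j=r+1\}}\,\Phi_\chi(w^i).
\end{equation}
\end{thm}

Our second result replaces Jordan chains by tableaux. Cut $1,\ldots,n$ after
each $k\notin\Delta(\chi)$, and let $\alpha(\chi)$ list the lengths of the
pieces. A tableau is {\em row strict} if its transpose is semistandard. In
formulas, the box in row $i$ and column $j$ stands for the number $q^{j-i}$.
We let $P_r$ be the set of boxes of a tableau $P$ containing $r$, and put
$$\omega(x,y)=\frac{x-qy}{x-y}.$$

\begin{thm}\label{t2}
Formula (\ref{basis}) below defines an orthonormal basis $v(\chi,P,Q)$ of
$V(n,m)$. Here $\chi\in I(n)$, $P$ is a semistandard tableau with $n$ boxes and
entries at most $m$, and $Q$ is a row strict tableau of the same shape with
content $\alpha(\chi)$. The vector lies in $M^\mu$, where $\mu$ is the content
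of $P$, and its coordinates are real multiples of $p$th roots of unity.

\noindent (i) Let $z$ run over the boxes of $P_r$ for which changing the entry
to $r+1$ gives a semistandard tableau $P^z$. Then
\begin{equation}\label{sv}
U_r\,v(\chi,P,Q)=\sum_z\Bigl(\prod_{x\in P_r\setminus\{z\}}\omega(x,z)
\prod_{x\in P_{r+1}}\omega(z,x)\Bigr)^{1/2}v(\chi,P^z,Q).
\end{equation}

\noindent (ii) Every $GL(E)$-linear operator sends $v(\chi,P,Q)$ to
$\sum_{P'}c_{PP'}\,v(\chi,P',Q)$, with $c_{PP'}$ independent of $\chi$ and $Q$.
The vectors with a fixed $P$ span an irreducible $GL(E)$-module.
\end{thm}

For $m=2$, formula (\ref{sv}) reduces to (\ref{old}), and part (ii) gives an
eigenbasis of the Grassmann scheme.

The third result concerns other coefficient fields. Let $\kk$ be a field of
characteristic different from $p$, and let $\lambda$ be a partition of $n$. Let
$D_r^{(j)}$ send a flag to the sum of the flags obtained by replacing $X_{r+1}$
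with a subspace of codimension $j$ in it that contains $X_{r+2}$. By James's
kernel intersection theorem \cite{ja}, the {\em unipotent Specht module} is
$$S^\lambda_\kk=M^\lambda_\kk\cap\bigcap_{r,\,j\ge1}\ker D_r^{(j)}.$$
Its dimension does not depend on $\kk$, and $S^\lambda_\C$ is irreducible
\cite{ja}. Theorem \ref{t2} gives an orthonormal basis of $S_\C^\lambda$
(Corollary \ref{spe}). One would like a basis that is also triangular and valid
over all fields, as the standard polytabloids are for the symmetric group.

To make this precise, fix an ordered basis of $E$. The flags of type $\lambda$
fall into Schubert cells, indexed by the words $w$ of content $\lambda$ (see
Section 2). These words are the row standard tableaux, $w_i$ being the row of
$i$. In the {\em dominance order}, $w\trianglelefteq w'$ if, for every $r$, each
prefix of $w'$ has at least as many letters $\le r$ as the corresponding prefix
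of $w$. Choose a total order refining dominance. For $0\ne v\in M^\lambda_\kk$,
let ${\rm last}(v)$ be the last cell meeting the support of $v$, and let
${\rm top}(v)$ be the component of $v$ on that cell.

The standard basis conjecture of Dipper and James \cite{dj}, in its form with
leading terms (see \cite{br,bdjl}), asks for bases of the modules
$S^\lambda_\kk$ with the following properties. The tops are linearly
independent, the last cells are standard tableaux, and the number of vectors
with last cell $w$ is a polynomial $r_w(q)$ with $r_w(1)=1$ that does not
depend on $\kk$. For a set $Z$ of words, let $S^\lambda_\kk[Z]$ consist of the
vectors of $S^\lambda_\kk$ supported on the cells in $Z$. Such bases would give
$\dim S^\lambda_\kk[Z]=\sum_{w\in Z}r_w(q)$ for every initial segment $Z$ and
every $\kk$.

\begin{thm}\label{t3}
Let $q$ be any prime power, let the characteristic of $\kk$ be a prime dividing
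$q+1$, and let $\lambda=(6,6,6)$. Every total order refining dominance has an
initial segment $Z$ with
$$\dim S^\lambda_\kk[Z]>\dim S^\lambda_\C[Z].$$
Hence $S^\lambda$ has no standard basis, whichever order is used.
\end{thm}

Standard bases do exist when $\lambda$ has two parts. This is a theorem of
Brandt, Dipper, James and Lyle \cite{bdjl}, reproved by Guo \cite{guo}. The
conjecture also has a numerical form, stated in \cite{guo}, which puts no
condition on leading terms. That form was recently settled by Andrews
\cite{an}, who constructed an explicit basis of every $S^\lambda_\kk$ when
$\kk$ contains a nontrivial $p$th root of unity. Theorem \ref{t3} is consistent
with his result. His basis theorem does not assert orthogonality, and it
concerns $S^\lambda$ rather than the whole permutation module.

The tools behind Theorems \ref{t1} and \ref{t2} are classical. The idempotents
of Section 2 come from restriction to the affine subgroup, as in Gelfand
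\cite{ge} and Zelevinsky \cite{z}. They are an iterated form of James's layer
decomposition \cite{ja}, which \cite{an} also uses, and for $m=2$ they underlie
\cite{sr,gs}. The operators $U_r,D_r$ give an action of quantum
$\mathfrak{gl}_m$ \cite{blm}, and the numbers in (\ref{sv}) are a form of
Jimbo's Gelfand-Tsetlin coefficients \cite{ji}. What the two theorems add is an
explicit orthonormal basis, written in terms of the flags, that realizes these
structures.

\section{Goldman-Rota recurrence for flags}

In this section we prove Theorem \ref{t1}. Fix a nontrivial additive character
$\theta$ of $\Fq$, and fix an ordering of the vectors of $E$.

Let $e_1,\ldots,e_n$ be the standard basis. Put
$E_{n-1}=\langle e_1,\ldots,e_{n-1}\rangle$ and $b_n=e_n$. For
$k=n-1,\ldots,1$ in turn, choose any linear form $\chi_k$ on $E_k$. Let
$\chi_k'=\chi_k$ if $\chi_k\neq0$. Otherwise let $\chi_k'$ be the first
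coordinate function that is nonzero on $E_k$. Put $E_{k-1}=\ker\chi_k'$, and
let $b_k$ be the first vector of $E_k$ with $\chi_k'(b_k)=1$.

Let $I(n)$ be the set of all sequences $\chi=(\chi_{n-1},\ldots,\chi_1)$ so
obtained, and let $\Delta(\chi)=\{k:\chi_k\ne0\}$. Since $\dim E_k=k$, a set
$\Delta$ occurs $\prod_{k\in\Delta}(q^k-1)$ times. Let $\Gamma_\chi$ be the
upper unitriangular group of the basis $b_1,\ldots,b_n$, and define
$$\psi_\chi(u)=\theta\Bigl(\sum_{k\in\Delta(\chi)}u_{k,k+1}\Bigr),\qquad
p_\chi=\frac1{|\Gamma_\chi|}\sum_{u\in\Gamma_\chi}\psi_\chi(u)^{-1}u,\qquad
W(\chi)=p_\chi V(n,m).$$

\begin{lemma}\label{one}
In the group algebra of $GL(E)$ we have $\sum_{\chi\in I(n)}p_\chi=1$.
\end{lemma}

\begin{proof}
Let $A_k\cong E_k$ be the group of maps that send $b_{k+1}$ to $b_{k+1}+a$ with
$a\in E_k$, and fix $E_k$ pointwise as well as $b_{k+2},\ldots,b_n$. Each
element of $\Gamma_\chi$ is uniquely a product $a_{n-1}\cdots a_1$ with
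$a_k\in A_k$. The character $\psi_\chi$ restricts to $\theta\circ\chi_k$ on
$A_k$. Hence $p_\chi=p_{n-1}\cdots p_1$, where $p_k$ is the idempotent of this
character of $A_k$.

The group $A_k$ depends only on $\chi_{n-1},\ldots,\chi_{k+1}$. As $\chi_k$
varies, $\theta\circ\chi_k$ runs over all its characters, so
$\sum_{\chi_k}p_k=1$. Now sum over $\chi_1$, then over $\chi_2$, and so on.
\end{proof}

Given an ordered basis $b_1,\ldots,b_n$ and a word $w$, let $X^w$ be the flag
with $X^w_r=\langle b_i:w_i\ge r\rangle$. By the Bruhat decomposition, the
$X^w$ represent the orbits of the unitriangular group on flags. These orbits
are the {\em Schubert cells}. The stabilizer of $X^w$ is defined by $u_{ij}=0$
whenever $i<j$ and $w_i<w_j$. So the cell has $q^{a(w)}$ elements, where
$$a(w)=\#\{(i,j):i<j,\ w_i<w_j\}.$$

We shall use the following observation several times. Let a finite $p$-group
act on a finite set, and let $\pi$ be the idempotent of a linear character.
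Then $\pi x\neq0$ exactly when the character is trivial on the stabilizer of
$x$. In that case we say that $x$ {\em survives}. The vectors $\pi x$, for one
$x$ in each surviving orbit, have disjoint supports and form a basis of the
image of $\pi$.

\begin{proof}[Proof of Theorem \ref{t1}]
The $p_\chi$ are self-adjoint projections with sum $1$, so their images are
mutually orthogonal. They commute with every $GL(E)$-linear operator.

Use the basis attached to $\chi$. The description of the stabilizer shows that
$X^w$ survives exactly when $w$ is $\Delta(\chi)$-admissible. For such $w$ the
vectors
\begin{equation}\label{phi}
\Phi_\chi(w)=q^{a(w)/2}\,p_\chi X^w=q^{-a(w)/2}\sum_{X=uX^w}\psi_\chi(u)^{-1}X
\end{equation}
form an orthonormal basis of $W(\chi)$. The sum is over the flags $X$ of the
cell, with one $u\in\Gamma_\chi$ chosen for each.

Let $w$ be admissible. A flag occurring in $U_rX^w$ is obtained by adjoining to
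$X^w_{r+1}$ a unique vector $b_i+\sum c_jb_j$, where $w_i=r$ and $j$ runs over
the indices $j<i$ with $w_j=r$. Let $L$ be the number of these indices. The
flag equals $uX^{w^i}$, where $u$ sends $b_i$ to this vector and fixes the
other basis vectors. If $i-1\in\Delta(\chi)$ then $w_{i-1}<r$, so
$\psi_\chi(u)=1$ in all cases. Thus position $i$ contributes
$q^Lp_\chi X^{w^i}$ to $U_rp_\chi X^w$. Since
$a(w^i)-a(w)=L-\#\{j>i:w_j=r+1\}$, formula (\ref{up}) follows.
\end{proof}

To recover (\ref{vin}), group the $\chi$ by the last part $k$ of
$\alpha(\chi)$. There are $(q^{n-1}-1)\cdots(q^{n-k+1}-1)$ choices for the
nonzero forms $\chi_{n-1},\ldots,\chi_{n-k+1}$, and $\binom mk$ choices for the
last $k$ letters of $w$. The remaining data index a basis of $V(n-k,m)$. For
$m=2$, the terms $k=1$ and $k=2$ give the decomposition of \cite{sr}.

\section{Orthonormal Gelfand-Tsetlin basis}

In this section we prove Theorem \ref{t2}. Let $M=M^{(1^n)}$ be the space of
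complete flags, and put $T_k=D_kU_k-1$ on $M$. We need three standard facts,
for which see \cite{gp} and \cite{we}.

\medskip\noindent
(H1) The $T_k$ generate $\cH={\rm End}_{GL(E)}M$. This is the Hecke algebra of
$S_n$, with $(T_k-q)(T_k+1)=0$. Put
$$R_k=q^{1/2}T_k^{-1}=q^{-1/2}(T_k-q+1),$$
and define $R_\sigma$ for $\sigma\in S_n$ as the product along a reduced word.

\medskip\noindent
(H2) (Young's orthogonal form.) We have
$\cH\cong\bigoplus_\lambda{\rm End}\,Y^\lambda$, where $Y^\lambda$ has an
orthonormal basis $e_t$ indexed by the standard tableaux of shape $\lambda$.
Let $x_a$ be the box of $t$ containing $a$, and let $s_k=(k\ k{+}1)$. With
$x=x_k$ and $y=x_{k+1}$,
$$(1+T_k)e_t=\omega(x,y)\,e_t+\sqrt{\omega(x,y)\omega(y,x)}\;e_{s_kt}.$$
The last coefficient vanishes when $s_kt$ is not standard.

\medskip\noindent
(H3) (Schur relations, for the parameter $q^{-1}$.) For real vectors
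$e,f\in Y^\lambda$ and $e',f'\in Y^{\lambda'}$,
$$\sum_{\sigma\in S_n}\langle R_\sigma f,e\rangle\langle R_\sigma f',e'\rangle
=\delta_{\lambda\lambda'}\,\gamma_\lambda^{-1}\langle e,e'\rangle\langle f,f'\rangle,
\qquad \gamma_\lambda=\frac{q^{\sum_i\binom{\lambda_i}2}}{\prod_h[h]},$$
where $h$ runs over the hook lengths of $\lambda$.

\medskip
We write permutations as words, so that $s_k\sigma$ interchanges the letters
$k$ and $k+1$ of $\sigma$.

\begin{lemma}\label{ind}
Let $f$ be a vector in an $\cH$-module with $T_kf=-f$ for all
$k\in\Delta(\chi)$. Then $\Phi_\chi(\sigma)\mapsto R_\sigma f$, for admissible
$\sigma$, defines an $\cH$-linear map on $W(\chi)\cap M$.
\end{lemma}

\begin{proof}
Write $\Phi=\Phi_\chi$. Suppose that $k$ precedes $k+1$ in an admissible
$\sigma$, and let $w$ arise from $\sigma$ by changing $k$ to $k+1$. If
$s_k\sigma$ is admissible then so is $w$. By (\ref{up}),
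$U_k\Phi(\sigma)=q^{1/2}\Phi(w)$ and $U_k\Phi(s_k\sigma)=\Phi(w)$. Taking
adjoints gives $D_k\Phi(w)=q^{1/2}\Phi(\sigma)+\Phi(s_k\sigma)$, and hence
$R_k\Phi(\sigma)=\Phi(s_k\sigma)$.

By induction on the length, $\Phi(\sigma)=R_\sigma\xi$ for all admissible
$\sigma$, where $\xi=\Phi({\rm id})$. For $k\in\Delta(\chi)$, formula
(\ref{up}) gives $U_k\xi=0$, that is, $T_k\xi=-\xi$. So $W(\chi)\cap M$ is a
quotient of the module induced from the sign character of the subalgebra
generated by these $T_k$. The two modules have the same dimension, since the
admissible $\sigma$ are the minimal coset representatives. They are therefore
isomorphic, and the lemma is the universal property of the induced module.
\end{proof}

A content $\mu$ divides $1,\ldots,n$ into consecutive {\em blocks} of sizes
$\mu_1,\mu_2,\ldots$. Put $[\mu]!=\prod_r[\mu_r]!$. A standard tableau
{\em refines} a tableau of content $\mu$ if the $r$th block occupies the boxes
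containing $r$. For $P$ semistandard of content $\mu$ and $Q$ row strict of
content $\alpha$, define
$$e_P=\sum_{t\text{ refines }P}\Bigl(\frac{\prod\omega(x_a,x_b)}{[\mu]!}\Bigr)^{1/2}e_t,
\qquad
f_Q=\sum_{t\text{ refines }Q}\varepsilon(t)\Bigl(\frac{\prod\omega(x_b,x_a)}{[\alpha]!}\Bigr)^{1/2}e_t.$$
The products run over the pairs $a<b$ lying in a common block, and
$\varepsilon(t)$ is $-1$ raised to the number of these pairs with $x_a<x_b$.

\begin{lemma}\label{sym}
For fixed content, the $e_P$ are orthonormal, and so are the $f_Q$. If $k$ and
$k+1$ lie in a common block, then $T_ke_P=qe_P$ and $T_kf_Q=-f_Q$.
\end{lemma}

\begin{proof}
Distinct $e_P$ have disjoint supports. The boxes of a horizontal strip $P_r$
give distinct numbers, and $x=qy$ holds only when $x$ is the right neighbor of
$y$. So, among all orderings of the strip, the product of the
$\omega(x_a,x_b)$ is positive for those that increase along rows and is zero
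for the rest. Hence $\|e_P\|=1$, by the identity \cite[III (1.4)]{m}
\begin{equation}\label{hl}
\sum_{\sigma\in S_h}\prod_{a<b}\omega(x_{\sigma(a)},x_{\sigma(b)})=[h]!.
\end{equation}
The argument for $f_Q$ is the same, with vertical strips.

By (H2), $1+T_k$ acts on the span of $e_t$ and $e_{s_kt}$ as $q+1$ times the
orthogonal projection onto
$\sqrt{\omega(x,y)}\,e_t+\sqrt{\omega(y,x)}\,e_{s_kt}$. The component of $e_P$
in this span is parallel to that vector, and the component of $f_Q$ is
orthogonal to it. If $s_kt$ is not standard, then $T_ke_t=qe_t$ when $k,k+1$
share a row and $T_ke_t=-e_t$ when they share a column.
\end{proof}

Let $\widehat w$ be the permutation obtained from a word $w$ by replacing the
occurrences of each letter $r$, from left to right, with the $r$th block. For
$P,Q$ of shape $\lambda$, with contents $\mu$ and $\alpha=\alpha(\chi)$, put
$c(\mu)=\sum_r\binom{\mu_r}2$ and define
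\begin{equation}\label{basis}
v(\chi,P,Q)=\bigl(\gamma_\lambda\,[\mu]!\,[\alpha]!\,q^{-c(\mu)}\bigr)^{1/2}
\sum_w\langle R_{\widehat w}f_Q,e_P\rangle\,\Phi_\chi(w).
\end{equation}
The sum is over the $\Delta(\chi)$-admissible words of content $\mu$. Every
term is given explicitly by (H2) and (\ref{phi}).

\begin{proof}[Proof of Theorem \ref{t2}]
Define $\Theta_Q:Y^\lambda\to W(\chi)\cap M$ by
$$\Theta_Q(e)=(\gamma_\lambda[\alpha]!)^{1/2}\sum_{\sigma\text{ admissible}}
\langle e,R_\sigma f_Q\rangle\,\Phi_\chi(\sigma).$$
This is a multiple of the adjoint of the map in Lemma \ref{ind}. It is
$\cH$-linear because the $T_k$ are self-adjoint.

Each permutation is uniquely $\sigma\tau$ with $\sigma$ admissible and $\tau$
in the Young subgroup $S_\alpha$. We have
$R_{\sigma\tau}f_Q=(-q^{1/2})^{\ell(\tau)}R_\sigma f_Q$, where $\ell$ denotes
length, and $\sum_\tau q^{\ell(\tau)}=[\alpha]!$. So (H3) shows that the
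$\Theta_Q$ are isometries with mutually orthogonal images.

Let $\iota_\mu:M^\mu\to M$ send a flag to $[\mu]!^{-1/2}$ times the sum of the
complete flags refining it. This is a $GL(E)$-linear isometry. Its image
consists of the vectors on which $T_k=q$ whenever $k,k+1$ lie in a common
block. By Lemma \ref{sym} this image contains $\Theta_Q(e_P)$. Hence the
vectors $\iota_\mu^*\Theta_Q(e_P)\in W(\chi)\cap M^\mu$ are orthonormal.

The admissible words of content $\mu$ correspond to the $0$-$1$ matrices with
row sums $\mu$ and column sums $\alpha$. By the dual Cauchy identity
\cite[I.4, I.6]{m}, their number equals the number of pairs $(P,Q)$. So we have
a basis of $W(\chi)\cap M^\mu$.

Since $X^{\widehat w}$ refines $X^w$ and $a(\widehat w)=a(w)+c(\mu)$, we have
$\iota_\mu^*\Phi_\chi(\widehat w)=[\mu]!^{-1/2}q^{c(\mu)/2}\Phi_\chi(w)$.
Therefore
$$\langle\iota_\mu^*\Theta_Q(e_P),\Phi_\chi(w)\rangle
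=[\mu]!^{1/2}q^{-c(\mu)/2}\langle\Theta_Q(e_P),\Phi_\chi(\widehat w)\rangle,$$
which says that $\iota_\mu^*\Theta_Q(e_P)=v(\chi,P,Q)$. The assertion about
coordinates follows from (\ref{phi}).

(i) Let $\nu$ be the type of the flags in $U_rM^\mu$. A flag $X$ of type $\mu$
and a flag of type $\nu$ have a common complete refinement exactly when the
latter occurs in $U_rX$. They then have $[\mu]!/[\mu_r]=[\nu]!/[\nu_{r+1}]$ of
them. Hence
$$U_r=([\mu_r][\nu_{r+1}])^{1/2}\,\iota_\nu^*\iota_\mu\quad\text{on }M^\mu,$$
and the coefficient of $v(\chi,P',Q)$ in $U_rv(\chi,P,Q)$ is
$([\mu_r][\nu_{r+1}])^{1/2}\langle e_P,e_{P'}\rangle$. No other basis vectors
occur.

A standard tableau can refine both $P$ and $P'$ only if $P'=P^z$ for some $z$.
It then numbers $z$ last in $P_r$ and first in $P'_{r+1}$. In
$\langle e_P,e_{P^z}\rangle$, take out the factors involving $z$ and apply
(\ref{hl}) to the orderings of the remaining boxes. This gives
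$$\langle e_P,e_{P^z}\rangle^2=\frac1{[\mu_r][\nu_{r+1}]}
\prod_{x\in P_r\setminus\{z\}}\omega(x,z)\prod_{x\in P_{r+1}}\omega(z,x),$$
and (\ref{sv}) follows.

(ii) The $GL(E)$-linear maps $M^\mu\to M^\nu$, for arbitrary $\mu$ and $\nu$,
are the maps $\iota_\nu^*h\iota_\mu$ with $h\in\cH$. Such a map has
$c_{PP'}=\langle he_P,e_{P'}\rangle$. By (H2), every matrix unit for a pair
$P,P'$ of equal shape arises in this way. The diagonal ones are primitive
idempotents of the commutant, so their images are irreducible.
\end{proof}

\noindent{\bf Example.} Let $m=2$, let $P$ have shape $(n-k,k)$ with $u$
entries equal to $2$, and suppose $u<n-k$. The only possible box is
$z=q^{n-u-1}$. The products in (\ref{sv}) telescope. The $1$s contribute
$[n-u]$, the $2$s in the first row contribute $[u+1-k]$, and the second row
contributes $q^k[n-k-u]/[n-u]$. This is (\ref{old}).

\begin{cor}\label{spe}
Let $\lambda$ be a partition of $n$ with $m$ parts, and let $P$ have shape
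$\lambda$ with row $r$ filled by the letter $r$. Then the vectors $v(\chi,P,Q)$
form an orthonormal basis of $S^\lambda_\C$. If $\lambda$ is a rectangle, then
every $U_r$ vanishes on $S^\lambda_\C$.
\end{cor}

\begin{proof}
By the adjoint of (\ref{sv}), these vectors are killed by each $D_r$, and hence
by $D_r^{(j)}=D_r^j/[j]!$. They span a nonzero submodule of the irreducible
module $S^\lambda_\C$. A rectangle with $m$ rows has no other semistandard
tableau with entries at most $m$, so the sum in (\ref{sv}) is then empty.
\end{proof}

\section{Standard bases}

In this section we prove Theorem \ref{t3}. We first find the dependence on the
characteristic in a space of dimension $7$. We then carry it into
$S^{(6,6,6)}$ by idempotents like those of Section 2.

A {\em point} is a subspace of dimension $1$, and $\one[\,\cdot\,]$ denotes an
indicator. Let $C\subseteq H$ be vector spaces over $\Fq$, and let $d\geq 1$. A
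{\em pair} for $(H,C,d)$ is $(X,y)$, where $X\subseteq H$ has dimension $d$ and
$y$ is a point of $X\cap C$. A function $g$ on pairs is {\em balanced} if

\smallskip
(a) $\sum_yg(X,y)=0$ for every $X$;

(b) $\sum_{X\supseteq A}g(X,y)=0$ whenever $y\subseteq A\cap C$ and $\dim A<d$.

\smallskip
Let $H_0$ have basis $e_1,\ldots,e_7$, and put $p_i=\langle e_i\rangle$ and
$$B=\langle e_1,e_2,e_3\rangle,\quad B'=\langle e_1,e_2\rangle,\quad
K=\langle e_4,\ldots,e_7\rangle,\quad N=\langle e_5,e_6,e_7\rangle,$$
$$C_0=K+\langle e_1+e_2+e_3\rangle.$$
For $\varphi\in\Hom(N,B)$, let $A_\varphi=\{x+\varphi(x):x\in N\}$. For
$\varphi\in\Hom(N,B')$, let $X_\varphi=A_\varphi+p_3$, so that
$X_\varphi\cap K=\ker\varphi$.

Let $\varphi_1$ and $\varphi_2$ kill $e_5,e_6$ and send $e_7$ to $e_1$ and
$e_1+e_2$ respectively. For a function $g$ on the pairs for $(H_0,C_0,4)$,
define
$$\Lambda(g)=g(X_{\varphi_1},p_5)-g(X_{\varphi_2},p_5).$$

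\begin{lemma}\label{mod}
If $q+1=0$ in $\kk$, there is a balanced $\kk$-valued function $g$ for
$(H_0,C_0,4)$ with $\Lambda(g)=1$, such that every pair in its support satisfies
$$X\cap B\ne0,\qquad y\subseteq K,\qquad X+C_0=H_0.$$
\end{lemma}

\begin{proof}
For $\{i,j,k\}=\{1,2,3\}$, let $s_{ij}$ be the sign of the permutation
$(i,j,k)$, and let $L_{ij}=p_i+p_j+K$. Then $s_{ij}+s_{ji}=0$ and
$\sum_js_{ij}=0$. Define
$$g(X,y)=\one[y\subseteq K]\sum_{i\ne j}s_{ij}\,\one[p_i\subseteq X\subseteq L_{ij}].$$
We have $g(X_{\varphi_1},p_5)=s_{31}=1$ and $g(X_{\varphi_2},p_5)=0$.

If $p_i\subseteq X\subseteq p_i+K$, only the two terms with first index $i$
occur, and they cancel. So each $X$ in the support contains some $p_i$ and has
$X+K=L_{ij}$ for some $j$. This gives the three conditions on the support. It
also shows that $X\cap K$ has exactly $q+1$ points, which proves (a).

For (b), let $y\subseteq A\cap K$ and $\dim A\le3$. We count the $X$ with
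$A+p_i\subseteq X\subseteq L_{ij}$. There are none unless $A\subseteq L_{ij}$.
If $A\subseteq L_{ij}$, their number is
$$1,\qquad q^2+q+1,\qquad (q^2+1)(q^2+q+1)$$
according as $\dim(A+p_i)$ is $4$, $3$ or $2$. In $\kk$ these numbers equal
$1,1,2$. The last case occurs exactly when $A\subseteq y+p_i$. Therefore
$$\sum_{X\supseteq A}g(X,y)=\sum_{i\ne j}s_{ij}
\bigl(\one[A\subseteq L_{ij}]+\one[A\subseteq y+p_i]\bigr).$$
The first indicator is symmetric in $i,j$, and the second does not depend on
$j$. So the sum is zero.
\end{proof}

\begin{lemma}\label{zero}
Let $g$ be a balanced complex function for $(H_0,C_0,4)$. Suppose that

(i) $g(X,y)=0$ if $X\cap B=0$ and $y\subseteq N$;

(ii) $g(X_\varphi,y)=0$ if $y\not\subseteq K$.

\noindent Then $\Lambda(g)=0$.
\end{lemma}

\begin{proof}
For a point $x\subseteq N$ and $\varphi\in\Hom(N/x,B')$, put
$h_x(\varphi)=g(X_\varphi,x)$. By (a) and (ii),
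\begin{equation}\label{ker}
\sum_{x\subseteq\ker\varphi}h_x(\varphi)=0\qquad\text{for all }\varphi\in\Hom(N,B').
\end{equation}
In particular, $h_x(\varphi)=0$ when $\varphi$ has rank $2$.

Fix $x$. Apply (b) to $A=A_{\varphi+\eta}$ and sum over
$\eta\in\Hom(N/x,p_3)$. By (i), only the subspaces $A+z$ with $z$ a point of
$B$ contribute, so
$$\sum_z\sum_\eta g(A_{\varphi+\eta}+z,\,x)=0.$$
The term $z=p_3$ is $q^2h_x(\varphi)$. For $z\ne p_3$, the inner sum depends
only on $\varphi$ modulo the point $B'\cap(z+p_3)$. Hence there are functions
$f_l$ on $\Hom(N/x,B'/l)$, one for each point $l\subseteq B'$, such that
\begin{equation}\label{dec}
h_x(\varphi)=\sum_lf_l(\varphi\bmod l).
\end{equation}

Let $0\neq\xi\in\Hom(N/x,B'/l)$. Sum (\ref{dec}) over the $q^2-q$ maps
$\varphi$ of rank $2$ with $\varphi\bmod l=\xi$. For $l'\ne l$, the map
$\varphi\bmod l'$ runs once over the nonzero $\xi'$ with
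$\ker\xi'\ne\ker\xi$. Thus
$$(q^2-q)f_l(\xi)=-\sum_{l'\ne l}\ \sum_{\xi'\ne0,\ \ker\xi'\ne\ker\xi}f_{l'}(\xi').$$
So $f_l(\xi)$ depends only on the kernel $k$ of $\xi$, which we regard as a
$2$-dimensional subspace of $N$ containing $x$. Write it as $f_l(k)$. The
equation becomes
$$(q+1)f_l(k)=\sum_{l'}f_{l'}(k)-\sum_{l'\ne l}\sum_{k'}f_{l'}(k').$$
Hence $f_l(k)$ is a function of $k$ plus a function of $l$.

If $\varphi$ has rank $1$, with kernel $k$ and image $l$, then (\ref{dec})
reads $h_x(\varphi)=f_l(0)+\sum_{l'\ne l}f_{l'}(k)$. We may therefore write
$$h_x(\varphi)=a_x(k)+b_x(l).$$
Comparing (\ref{ker}) for two such maps with the same kernel, we get
$\sum_{x\subseteq k}(b_x(l)-b_x(l'))=0$ for all $k,l,l'$. The incidence matrix
of a projective plane is nonsingular over $\C$, so $b_x(l)=b_x(l')$. Thus, for
maps of rank $1$, $h_x(\varphi)$ depends only on $\ker\varphi$. Since
$\ker\varphi_1=\ker\varphi_2$, we have $\Lambda(g)=0$.
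\end{proof}

Now let $\lambda=(6,6,6)$. Let $J=\langle j_1,j_2\rangle$ and
$J'=\langle j_1',j_2'\rangle$ be new spaces of dimension $2$. Put
$H=J\oplus J'\oplus H_0$ and $C=J\oplus C_0\subseteq H$, and take for $E$ the
external direct sum $C\oplus H$, of dimension $18$. Its ordered basis is
$$\underbrace{j_1,j_2,e_4,e_5,e_6,e_7,\ e_1+e_2+e_3}_{\text{in }C},\quad
\underbrace{j_1,j_2,e_1,e_2,e_3,j_1',j_2',e_4,e_5,e_6,e_7}_{\text{in }H}.$$

For $Y\subseteq C$ and $X\subseteq H$, let $[X,Y]$ be the flag
$E\supseteq Y\oplus H\supseteq0\oplus X\supseteq 0$. The {\em pivots} of a
subspace are the positions of the last nonzero coordinates of its nonzero
vectors. The first $7$ letters of the word of $[X,Y]$ are $2$ at the pivots of
$Y$ and $1$ elsewhere. The last $11$ letters are $3$ at the pivots of $X$ and
$2$ elsewhere. For a pair $(X,y)$ for $(H_0,C_0,4)$, let $w(X,y)$ be the word
of $[X+J',y]$.

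In the next lemma the coefficient field is any field containing a primitive
$p$th root of unity, and $\theta$ takes its values in that field.

\begin{lemma}\label{tra}
There is a linear map $F\mapsto g_F$, from $M^\lambda$ to functions on the
pairs for $(H_0,C_0,4)$, with the following properties.

(i) The value $g_F(X,y)$ is a combination of coordinates of $F$ on the cell
$w(X,y)$. The coefficients are values of $\theta$, given by the same formula
over every field.

(ii) If $F\in S^\lambda$, then $g_F$ is balanced.

(iii) If $g$ is balanced and $X+C_0=H_0$ on its support, then $g=g_F$ for some
$F\in S^\lambda$ supported on the cells $w(X,y)$ with $g(X,y)\ne0$.
\end{lemma}

\begin{proof}
We pass first to $(H,C,6)$ and then to $(H_0,C_0,4)$.

\smallskip\noindent{\em Step 1.} Let $\Hom(H,C)$ act on $E$ by
$(c,h)\mapsto(c+uh,h)$, and let $\pi$ be the idempotent of the character
$\theta(\tr u|_C)$. Call a flag {\em full} if $X_2$ projects onto $H$.

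A full flag with $X_3\cap C\ne0$ is fixed by $\Hom(H,X_3\cap C)$, so it does
not survive. Any other full flag is in the orbit of a unique $[X,Y]$. The
stabilizer of $[X,Y]$ is $\Hom(H/X,Y)$, so it survives exactly when
$Y\subseteq X$. For $F\in M^\lambda$ we can thus write
$$\pi F=\sum\widetilde g(X,y)\,\pi[X,y]+F',$$
where the sum is over the pairs for $(H,C,6)$ and $F'$ involves no full flag.
Neither does any $D_r^{(j)}F'$. The operators $D_r^{(j)}$ commute with $\pi$,
and so
\begin{equation}\label{d2}
D_2^{(j)}\pi[X,y]=\sum_{y\subseteq A\subseteq X,\ \dim A=6-j}\pi[A,y].
\end{equation}

Full flags occur in $D_1^{(j)}[X,y]$ only for $j=1$. They are the $q^5$ flags
$u[X,0]$ with $u\in\Hom(H/X,y)$, and $\tr u|_C=0$ for each of these $u$ because
$y\subseteq X$. Hence
\begin{equation}\label{d1}
D_1^{(j)}\pi[X,y]=\delta_{j1}\,q^5\,\pi[X,0]+(\text{terms that are not full}).
\end{equation}
If $X+C=H$, the remaining terms vanish. Indeed, for a flag in $D_1^{(j)}[X,y]$
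that is not full, $X_2$ projects onto a proper subspace $H'\supseteq X$, and
then $C\not\subseteq H'$. The flag is fixed by $\Hom(H/H',C)$, on which the
character is nontrivial.

By (\ref{d2}) and (\ref{d1}), $\widetilde g$ is balanced when $F\in S^\lambda$.
Conversely, if $\widetilde g$ is balanced and $X+C=H$ on its support, then
$\sum\widetilde g(X,y)\pi[X,y]$ lies in $S^\lambda$.

\smallskip\noindent{\em Step 2.} Let $\Hom(H/J,J)$ act on $H$ by
$h\mapsto h+uh$. This action preserves $C$. Identify $J'$ with $J$ by
$j_i'\mapsto j_i$, and let $\pi'$ be the idempotent of $\theta(\tr u|_{J'})$.

Consider a pair $(A,y)$ with $A$ of any dimension. If $A\cap J\ne0$, it is
fixed by $\Hom(H/C,A\cap J)$ and does not survive. Otherwise its orbit contains
a unique pair lying in $J'\oplus H_0$. The stabilizer of such a pair consists
of the $u$ with $uA=0$, so it survives exactly when $J'\subseteq A$. Regarding
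$\widetilde g$ as a linear combination of pairs, we can therefore define $g_F$
by
$$\pi'\widetilde g=\sum g_F(X,y)\,\pi'(X+J',y),$$
where the sum is over the pairs for $(H_0,C_0,4)$.

The balanced functions form the common kernel of the maps $(X,y)\mapsto X$ and
$(X,y)\mapsto\sum_{y\subseteq A\subsetneq X}(A,y)$. Both maps commute with
$\pi'$. They send $\pi'(X+J',y)$ to
$$\pi'(X+J')\qquad\text{and}\qquad\sum_{y\subseteq A\subsetneq X}\pi'(A+J',y)$$
respectively. The vectors $\pi'(X+J')$ are linearly independent, and so are the
vectors $\pi'(A+J',y)$. Hence $\pi'\widetilde g$ is balanced if and only if
$g_F$ is. This proves (ii).

For (iii), take $\widetilde g=\sum g(X,y)\pi'(X+J',y)$. It is balanced, and
$X+C=H$ on its support, so Step 1 gives a vector $F\in S^\lambda$ with $g_F=g$.

Finally, the group in Step 1 is unitriangular on $E$, and the group in Step 2
is unitriangular on both $C$ and $H$. So neither changes the cell of a flag
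$[X,y]$. In each step the extracted coefficient is the sum of the coordinates
over one orbit, weighted by the character. This proves (i) and the support
statement in (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
The spaces $S^\lambda_\kk[Z]$ are kernels of integer matrices, so we may
enlarge $\kk$ to contain a primitive $p$th root of unity. We also note that
$\dim S^\lambda_\kk[Z]\ge\dim S^\lambda_\C[Z]$. In the case of equality,
$S^\lambda_\kk[Z]$ is spanned by the reductions of the integer vectors in
$S^\lambda_\C[Z]$.

For a word $w$ of content $\lambda$, define $w^*_i=4-w_{19-i}$. This involution
preserves the dominance order. Consider the words
$$t=1111121\;22223332333,\qquad t^*=1112111\;22223233333.$$

First suppose that $t$ precedes $t^*$ in the given order, and let $Z$ be the
initial segment ending at $t$. Then $Z$ contains every $w\trianglelefteq t$. It
contains no $w\triangleright t$ and no $w\trianglerighteq t^*$.

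If $X\cap B\ne0$ and $y\subseteq K$, then $w(X,y)\trianglelefteq t$. So Lemmas
\ref{mod} and \ref{tra}(iii) give a vector $F\in S^\lambda_\kk[Z]$ with
$\Lambda(g_F)=1$.

On the other hand, if $X\cap B=0$ and $y\subseteq N$, then
$$w(X,y)\ \trianglerighteq\ 1112111\;22222333333\ \trianglerighteq\ t^*,$$
and if $y\not\subseteq K$, then
$$w(X_\varphi,y)=1111112\;22223332333\ \triangleright\ t.$$
Thus, for every $F\in S^\lambda_\C[Z]$, Lemma \ref{tra} shows that $g_F$
satisfies the hypotheses of Lemma \ref{zero}, and so $\Lambda(g_F)=0$.

The linear form $F\mapsto\Lambda(g_F)$ has coefficients in
$\mathbb Z[e^{2\pi i/p}]$, and it reduces to the corresponding form over $\kk$.
It therefore vanishes on the reductions of all integer vectors of
$S^\lambda_\C[Z]$. Since it does not vanish on $S^\lambda_\kk[Z]$, the
dimensions differ.

Now suppose that $t^*$ precedes $t$. Give $E$ the bilinear form whose Gram
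matrix in the ordered basis is the antidiagonal permutation matrix. The map
$\delta:(X_2,X_3)\mapsto(X_3^\perp,X_2^\perp)$ sends the cell $w$ to the cell
$w^*$, and it interchanges $D_r$ with $U_{3-r}$. By Corollary \ref{spe} it
preserves $S^\lambda_\C$. Since $\dim S^\lambda_\kk=\dim S^\lambda_\C$, it
preserves $S^\lambda_\kk$ too. So $S^\lambda[Z]$ and $S^\lambda[Z^*]$ have the
same dimension over either field. The first case applies to the order
transported by $w\mapsto w^*$, and this completes the proof.
\end{proof}

The spaces $J$ and $J'$ serve only to make the result independent of the order.
With $J=J'=0$, the same proof applies to $\lambda=(4,4,4)$ for every order
refining dominance in which $111212232333$ precedes at least one of
$121112223333$ and $111122233323$. This includes the two lexicographic orders
that refine dominance, which read words from the left and from the right.

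Theorem \ref{t3} compares two characteristics, and it does not decide what
happens over $\C$ alone. We leave this open.

\medskip\noindent{\bf Problem.} {\em Fix $\lambda$ and an initial segment $Z$.
Is $\dim S^\lambda_\C[Z]$ a polynomial in $q$?}

\end{document}
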